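\documentclass[oneside,final,11pt]{amsart}

\usepackage{dsfont}

\newcommand{\R}{\mathds R}
\newcommand{\EP}{$c_0$EP}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{A short proof of the Sobczyk property for compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Correa and Tausk: if $K$ is a compact line, then bounded $c_0$-valued operators extend to $C(K)$ from any subspace with separable dual. The proof also lowers the extension constant from $8+\varepsilon$ to $2+\varepsilon$, where the number $2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof (Theorem~\ref{thm:main} and Corollary~\ref{thm:sobczyk}) of the main theorem of Correa and Tausk \cite{CTJFA}. That theorem concerns the Banach space $C(K)$ of real continuous functions on a {\em compact line\/} $K$, that is, on a totally ordered set whose order topology is compact. It asserts that each closed subspace $X$ of $C(K)$ with separable dual has the {\em $c_0$-extension property\/} (\EP) in $C(K)$: all bounded operators $X\to c_0$ extend to bounded operators $C(K)\to c_0$. As a consequence $C(K)$ has the {\em Sobczyk property}, which means that its subspaces isomorphic to $c_0$ are all complemented.

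The model for these results is Sobczyk's Theorem \cite{Sobczyk}, according to which the \EP\ holds for all closed subspaces of a separable Banach space. For compact lines, the first step was taken by Patterson \cite{Patterson}, who treated isometric copies of $c_0$ when $K$ is the double arrow space. Correa and Tausk then obtained the \EP\ for unital subalgebras with separable dual, with extensions of norm at most $2+\varepsilon$ times the original one \cite[Theorem~3.1]{CT}. For general subspaces with separable dual they obtained the constant $8+\varepsilon$, and they left open whether it can be lowered \cite[Remark~2.8]{CTJFA}. Later work deals with subalgebras induced by increasing maps \cite{CTlines} and with $c_0(I)$-valued operators on such subalgebras \cite{RT}. We know of no other proof of the theorem.

The proof in \cite{CTJFA} passes to a zero-dimensional line and then to a metrizable quotient of it, where Sobczyk's Theorem is applied. To return from the quotient, it establishes an extension criterion by representing measures as functions of bounded variation. It then meets this criterion by decomposing a sequence of measures along a transfinite hierarchy of closed sets, which comes from the weak*-fragmentability of $X$.

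None of these steps is needed here, and neither is Sobczyk's Theorem. We write $K$ as an increasing union of closed sets $F_k$, on each of which the unit ball of $X$ is totally bounded up to a small error. Interpolation across the gaps of $F_k$ gives operators $R_k$ on $C(K)$ that converge pointwise to the identity. If $\mu_n$ are Hahn--Banach extensions of the coordinates of $T:X\to c_0$, then, for suitable indices $k(n)\to\infty$, the formula
\[f\longmapsto\big(\mu_n(f-R_{k(n)}f)\big)_{n\ge1}\]
defines a $c_0$-valued operator that almost extends $T$. Summing a geometric series removes the error. Apart from the Hahn--Banach Theorem, we use only the Banach--Alaoglu Theorem, the Riesz Representation Theorem and Urysohn's Lemma. The resulting constant is $2+\varepsilon$, which answers the question mentioned above.

Several ingredients are borrowed. The reduction to approximate extensions, the idea of cutting $K$ into pieces on which the evaluation functionals are close in $X^*$, and the partition property \eqref{eq:partition} below are all present in \cite{CTJFA}. Norm-one extension operators for closed subsets of ordered spaces are due to Heath and Lutzer \cite{HL}; see also Kubi\'s \cite[Lemma~4.2]{Kubis}. Operators of the form $f\mapsto f-E(f\vert_F)$, with $E$ such an extension operator, are used in \cite[Section~3]{CT}. The use of the fact that the weak*-cluster points of $(\mu_n)_{n\ge1}$ annihilate $X$ comes from Veech's proof of Sobczyk's Theorem \cite{Veech}. What we add is the combination of these operators with a countable closed cover of $K$, and the choice of the indices $k(n)$.

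In Section~\ref{sec:c0EP} we state the theorem and deduce it from an approximation lemma (Lemma~\ref{thm:approx}). That lemma is proved in Section~\ref{sec:proof}.

\section{Extension of $c_0$-valued operators on compact lines}\label{sec:c0EP}

Banach spaces are real, and $B_X$ is the closed unit ball of $X$. For a compact Hausdorff space $K$, the space $C(K)$ carries the supremum norm, and its dual is regarded as the space $M(K)$ of regular signed Borel measures on $K$. We write $\mu(f)$ for the integral of $f$ with respect to $\mu$, and $\vert\mu\vert$ for the total variation measure. The characteristic function of a set $A$ is denoted by $\chi_A$, and $\osc(f,A)=\sup_{s,t\in A}\vert f(s)-f(t)\vert$. Compact lines are assumed to be nonempty. Each nonempty closed subset of a compact line has a least and a greatest element.

\begin{teo}\label{thm:main}
Let $K$ be a compact line and let $X$ be a closed subspace of $C(K)$ whose dual is separable. For every $\varepsilon>0$, each bounded operator $T:X\to c_0$ has an extension $T':C(K)\to c_0$ with $\Vert T'\Vert\le(2+\varepsilon)\Vert T\Vert$.
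\end{teo}

\begin{cor}\label{thm:sobczyk}
For a compact line $K$, every subspace of $C(K)$ isomorphic to $c_0$ is complemented.
\end{cor}
\begin{proof}
If $T:X\to c_0$ is an isomorphism, then $X^*$ is separable, so $T$ has a bounded extension $T':C(K)\to c_0$. The operator $T^{-1}\circ T'$ is a projection onto $X$.
\end{proof}

The theorem is a formal consequence of its approximate version.

\begin{lem}\label{thm:approx}
Let $K$ and $X$ be as in Theorem~\ref{thm:main}. For every bounded operator $T:X\to c_0$ and every $\theta>0$, there is a bounded operator $S:C(K)\to c_0$ with
\[\Vert S\Vert\le2\Vert T\Vert\quad\text{and}\quad\big\Vert T-S\vert_X\big\Vert\le\theta\Vert T\Vert.\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\theta\in\left]0,1\right[$ with $2/(1-\theta)\le2+\varepsilon$. Starting from $T_0=T$, let $S_j$ be the operator given by Lemma~\ref{thm:approx} for $T_j$, and put $T_{j+1}=T_j-S_j\vert_X$. Then $\Vert T_j\Vert\le\theta^j\Vert T\Vert$ and $\Vert S_j\Vert\le2\theta^j\Vert T\Vert$. Hence $T'=\sum_{j\ge0}S_j$ is an operator from $C(K)$ to $c_0$ of norm at most $(2+\varepsilon)\Vert T\Vert$, and $T'\vert_X=\sum_{j\ge0}(T_j-T_{j+1})=T$.
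\end{proof}

\begin{rem}
A classical example shows that no constant smaller than $2$ works in Theorem~\ref{thm:main}. Take $K=\{1,2,\ldots\}\cup\{\infty\}$, let $X$ consist of the functions that vanish at $\infty$, and let $T:X\to c_0$ be the natural isometry. Suppose that $T':C(K)\to c_0$ extends $T$, and put $u=T'(\chi_K)$. The function $\chi_K-2\chi_{\{n\}}$ has norm one, and the $n$-th coordinate of its image is $u_n-2$. Since $u_n\to0$, we get $\Vert T'\Vert\ge2$.
\end{rem}

\section{Proof of the approximation lemma}\label{sec:proof}

We first construct the interpolation operators. This is the only place where the order of $K$ plays a role.

\begin{lem}\label{thm:interpolation}
Let $K$ be a compact line and let $F_1\subset F_2\subset\cdots$ be closed sets with union $K$, such that $F_1$ contains $\min K$ and $\max K$. There are linear operators $R_k:C(K)\to C(K)$, $k\ge1$, such that for all $f\in C(K)$:
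\begin{itemize}
\item[(a)] $R_kf=f$ on $F_k$, and $\Vert R_kf\Vert=\sup_{t\in F_k}\vert f(t)\vert$;
\item[(b)] $\Vert R_kf-f\Vert\to0$ as $k\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
The set $K\setminus F_k$ is the disjoint union of the {\em gaps\/} of $F_k$, by which we mean the nonempty intervals $J=\left]a,b\right[$ that miss $F_k$ and have $a,b\in F_k$. For each gap, use Urysohn's Lemma to choose a continuous function $h_J:[a,b]\to[0,1]$ with $h_J(a)=0$ and $h_J(b)=1$. Define $R_kf=f$ on $F_k$, and
\[R_kf=(1-h_J)f(a)+h_Jf(b)\quad\text{on each gap $J=\left]a,b\right[$}.\]
Then $R_k$ is linear and satisfies (a). The displayed formula also holds at $a$ and $b$. Therefore $g_J=(R_kf-f)\chi_J$ is continuous on $K$, and it satisfies $\Vert g_J\Vert\le\osc(f,[a,b])$.

It remains to prove that $R_kf$ is continuous and that (b) holds. Fix $\delta>0$. Every point of $K$ has a neighborhood of the form $[u,v]$ with $\osc(f,[u,v])\le\delta$. Cover $K$ by finitely many of these intervals, and let $P$ be the set of their endpoints. Then
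\begin{equation}\label{eq:partition}
\osc(f,[a,b])\le\delta\quad\text{whenever $\left]a,b\right[$ is nonempty and misses $P$}.
\end{equation}
Indeed, some interval $[u,v]$ of the cover meets $\left]a,b\right[$, and $u,v\notin\left]a,b\right[$ forces $[a,b]\subset[u,v]$. It follows that, for every $k$,
\[\sup_K\Big\vert R_kf-f-\sum_{J\cap P\ne\emptyset}g_J\Big\vert\le\delta,\]
where the sum runs over the finitely many gaps of $F_k$ that meet $P$. As $\delta$ is arbitrary, $R_kf$ is a uniform limit of continuous functions, hence continuous. For large $k$ we have $P\subset F_k$, so the sum is empty and $\Vert R_kf-f\Vert\le\delta$. This gives (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:approx}]
We may assume that $\Vert T\Vert=1$. Put $\eta=\theta/4$. Let $(\alpha_i)_{i\ge0}$ be a dense sequence in $X^*$ whose first two terms are the evaluations at $\min K$ and $\max K$. For $k\ge1$, set
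\[F_k=\bigcup_{i=0}^k\big\{t\in K:\vert x(t)-\alpha_i(x)\vert\le\eta\text{ for all }x\in B_X\big\}.\]
These sets are closed and increasing, and they contain $\min K$ and $\max K$. They cover $K$, because the evaluation at any point of $K$ lies within $\eta$ of some $\alpha_i$. Let $R_k$, $k\ge1$, be given by Lemma~\ref{thm:interpolation}, and put $R_0=0$.

Fix $k\ge1$. The map $(\alpha_0,\ldots,\alpha_k)$ sends $B_X$ to a bounded subset of $\R^{k+1}$. So there is a finite set $N_k\subset B_X$ such that each $x\in B_X$ admits $y\in N_k$ with $\vert\alpha_i(x)-\alpha_i(y)\vert\le\eta$ for all $i\le k$. For such $x$ and $y$ we have $\vert x-y\vert\le3\eta$ on $F_k$, and hence $\Vert R_kx-R_ky\Vert\le3\eta$ by (a). Consequently,
\begin{equation}\label{eq:net}
\sup_{x\in B_X}\vert\mu(R_kx)\vert\le3\eta+\max_{y\in N_k}\vert\mu(R_ky)\vert\quad\text{for all $\mu\in B_{M(K)}$}.
\end{equation}

By the Hahn--Banach Theorem, there are $\mu_n\in B_{M(K)}$ such that $Tx=\big(\mu_n(x)\big)_{n\ge1}$ for all $x\in X$. Let $k(n)$ be the largest $k\in\{0,1,\ldots,n\}$ for which
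\begin{equation}\label{eq:good}
\sup_{x\in B_X}\vert\mu_n(R_kx)\vert\le4\eta;
\end{equation}
note that $k=0$ always qualifies.

We claim that $k(n)\to\infty$. Otherwise there are $m\ge1$ and an infinite set $A$ of indices with $k(n)<m$ for all $n\in A$. Let $\lambda\in M(K)$ be a weak*-cluster point of $(\mu_n)_{n\in A}$. Since $T$ takes values in $c_0$, the functional $\lambda$ vanishes on $X$. Since the sets $F_k$ increase to $K$, we can fix $k\ge m$ with $\vert\lambda\vert(K\setminus F_k)<\eta/2$. For $y\in N_k$, the function $R_ky-y$ vanishes on $F_k$ and has norm at most $2$, so
\[\vert\lambda(R_ky)\vert=\vert\lambda(R_ky-y)\vert\le2\,\vert\lambda\vert(K\setminus F_k)<\eta.\]
As $N_k$ is finite and $\lambda$ is a cluster point, there is $n\in A$ with $n\ge k$ such that $\vert\mu_n(R_ky)\vert<\eta$ for all $y\in N_k$. By \eqref{eq:net}, these $n$ and $k$ satisfy \eqref{eq:good}. Thus $k(n)\ge k\ge m$, a contradiction, and the claim follows.

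Now define
\[Sf=\big(\mu_n(f-R_{k(n)}f)\big)_{n\ge1},\qquad f\in C(K).\]
By the claim and (b), $Sf$ belongs to $c_0$, and by (a), $\Vert S\Vert\le2$. For $x\in B_X$, the $n$-th coordinate of $Tx-Sx$ is $\mu_n(R_{k(n)}x)$. By \eqref{eq:good}, its absolute value is at most $4\eta=\theta$.
\end{proof}

\end{document}
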